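\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Hadamard Asymptotics for Dirichlet Eigenvalues\\ on Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the bounded domains in $\R^n$ on which the Hadamard formula for the first Dirichlet eigenvalue holds under $C^1$-perturbations. No regularity of the boundary is assumed. The formula holds if and only if a correlation integral of harmonic measure is $O(r^{n-1})$, and if and only if the eigenvalue satisfies a Lipschitz estimate. The surface and the normal derivatives in the formula then exist automatically. All Lipschitz domains belong to this class. A simply connected plane domain belongs to it exactly when the reciprocal of the derivative of its Riemann map is in the Hardy class. We also estimate the remainder for every eigenvalue of every bounded domain. For the first eigenvalue and $n\ge3$, the estimate is optimal on each individual domain.
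\end{abstract}

\section{Introduction}

Rayleigh~\cite{Ra} investigated how the tones of a membrane respond to a small change of its shape, and Hadamard~\cite{Ha} found the first order law. If the boundary of a smooth domain $\Om$ is moved a small distance $\sigma(x)$ along the outer normal, then the first Dirichlet eigenvalue changes, to leading order, by
\begin{equation}\label{had}
-\int_{\partial\Om}\sigma\,|\nabla\vp|^2\,dS,
\end{equation}
where $\vp$ is the eigenfunction normalized in $L^2(\Om)$. This is a basic tool of shape optimization~\cite{He,SZ}, where one seldom knows in advance that the domain is smooth.

Kozlov and Thim~\cite{KT} posed the problem of finding the least smoothness under which the formula survives. For displacements of size $d$, they obtained the remainder $o(d)$ on $C^1$-domains when the slope of the displacement tends to zero. On $C^{1,\alpha}$-domains, with slope $O(d^\alpha)$, they obtained $O(d^{1+\alpha})$. They also showed by an example that a bounded slope is not enough. The unperturbed boundary in that example is flat, so it restricts the perturbation but leaves open which reference domains are admissible. Related asymptotic results are in Kozlov~\cite{K06,K13} and Bisterzo et al.~\cite{BORS}, and the structure of shape derivatives at irregular sets is studied by Lamboley and Pierre~\cite{LP}. For stability estimates, see Savar\'e and Schimperna~\cite{SS} in the Lipschitz case, and Davies~\cite{Da}, Pang~\cite{Pa} and Lemenant, Milakis and Spinolo~\cite{LMS} for H\"older bounds on rougher domains.

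In this article we give a necessary and sufficient condition on the reference domain. Let $\Om\subset\R^n$, $n\ge2$, be any bounded, open and connected set. Let $\Lambda_1(\Om)<\Lambda_2(\Om)<\cdots$ be the distinct eigenvalues of $-\Delta$ on $H^1_0(\Om)$. We fix $\lambda=\Lambda_m(\Om)$, with eigenspace $X_m$ and $L^2$-orthonormal basis $\vp_1,\dots,\vp_{J_m}$. The perturbed domain is $\Om_V=(I+V)\Om$, where $V$ is a Lipschitz vector field on $\R^n$ and
\begin{equation}\label{V}
|V|\le d,\qquad |DV|\le\eps,\qquad 0<d\le\eps<1 .
\end{equation}
The $C^1$- and $C^{1,\alpha}$-perturbations of~\cite{KT} correspond to $\eps=o(1)$ and $\eps=O(d^\alpha)$. For small $\eps$, the domain $\Om_V$ has exactly $J_m$ eigenvalues near $\lambda$, denoted by $\Lambda_{m,1}(\Om_V)\le\dots\le\Lambda_{m,J_m}(\Om_V)$. The volume form of the first variation,
\begin{equation}\label{hV}
h_V(\vp,\psi)=\int_\Om\Big((\nabla\vp\cdot\nabla\psi-\lambda\vp\psi)\dv V-\nabla\vp\cdot(DV+DV^T)\nabla\psi\Big)dx,
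\end{equation}
is defined on every domain. Let $\kappa_1\le\dots\le\kappa_{J_m}$ be the eigenvalues of the matrix $\big(h_V(\vp_i,\vp_j)\big)$.

The boundary enters through one measure. Let $\omega^y$ be the harmonic measure of $\Om$ with pole $y$, and put
\[
f=\Big(\sum_j\vp_j^2\Big)^{1/2},\qquad \mu=\int_\Om f(y)\,\omega^y\,dy .
\]
For $m=1$ and a smooth domain, $\lambda\mu=|\nabla\vp|\,dS$. With $Y_r$ the decaying fundamental solution of $-\Delta+r^{-2}$, we define
\[
E(r)=\iint Y_r(x-y)\,d\mu(x)\,d\mu(y),\qquad
N(r)=\iint_{|x-y|<r}d\mu(x)\,d\mu(y).
\]

\begin{theorem}\label{t:upper}
For every bounded domain $\Om$ and every $m$ there are $C,\eps_0>0$ such that, if \eqref{V} holds with $\eps\le\eps_0$, then $|\kappa_k|\le C\eps E(d/\eps)$ and
\begin{equation}\label{upper}
\big|\Lambda_{m,k}(\Om_V)-\Lambda_m(\Om)-\kappa_k\big|\le C\eps^2E(d/\eps)
\end{equation}
for $k=1,\dots,J_m$.
\end{theorem}

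\begin{theorem}\label{t:lower}
Let $\Om$ be a bounded domain, $m=1$ and $0<\theta<1$. There are $c,\eps_0,r_0>0$ with the following property. Suppose that $\eps\le\eps_0$ and $r=d/\eps\le r_0$. If $n=2$, suppose also that $E(\theta r)\le\frac12E(r)$. Then some $V\in C_c^\infty(\R^n;\R^n)$ satisfies \eqref{V}, $\kappa_1\ge0$ and
\begin{equation}\label{lower}
\Lambda_1(\Om_V)-\Lambda_1(\Om)-\kappa_1\ge c\,\eps^2E(d/\eps).
\end{equation}
\end{theorem}

\noindent
We shall see that $E(r)\ge cr$ for $r\le1$ on every domain. The opposite inequality is equivalent to
\begin{equation}\label{H}
N(r)=O(r^{n-1})\quad\mbox{as }r\to0. \tag{H}
\end{equation}
This condition does not mention a surface, but it produces one. Let $S$ be the $(n-1)$-dimensional Hausdorff measure. We say that $\vp$ has one-sided derivatives $\partial_\nu^\pm\vp(x)$ in the direction $\nu$ if, after extension by zero, $\vp(x+ry)/r$ converges in $L^2_{\rm loc}$, as $r\to0$, to the function equal to $\partial_\nu^\pm\vp(x)\,y\cdot\nu$ for $\pm y\cdot\nu>0$.

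\begin{theorem}\label{t:boundary}
Suppose that \eqref{H} holds. Then there is a countably $(n-1)$-rectifiable set $\Gamma\subset\partial\Om$, with unit normal $\nu$, such that every $\vp\in X_m$ has one-sided derivatives $\partial_\nu^\pm\vp\in L^2(\Gamma,dS)$ and
\begin{equation}\label{bdry}
h_V(\vp,\psi)=\int_\Gamma V\cdot\nu\,\big(\partial_\nu^+\vp\,\partial_\nu^+\psi-\partial_\nu^-\vp\,\partial_\nu^-\psi\big)\,dS
\end{equation}
for all $\vp,\psi\in X_m$. Moreover, for $k=1,\dots,J_m$,
\begin{equation}\label{asym}
\Lambda_{m,k}(\Om_V)-\Lambda_m(\Om)=\kappa_k+O(\eps d).
\end{equation}
\end{theorem}

\noindent
Where $\Om$ lies on one side of $\Gamma$ and $\nu$ points outwards, $\partial_\nu^+\vp=0$ and \eqref{bdry} reduces to \eqref{had}. Thus \eqref{asym} gives the remainders $o(d)$ and $O(d^{1+\alpha})$ on every domain satisfying~\eqref{H}, in particular on all Lipschitz domains. Our main result is that nothing weaker than \eqref{H} suffices, however the boundary integral is interpreted.

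\begin{theorem}\label{t:main}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain and let $m=1$. The following are equivalent, where $V\in C_c^\infty(\R^n;\R^n)$ and $d=\sup|V|$.
\begin{enumerate}
\item[{\rm(i)}] There is a finite vector measure $\mathbf M$ such that
\[
\Lambda_1(\Om_V)-\Lambda_1(\Om)=\int V\cdot d\mathbf M+o(d)\quad\mbox{as }\|V\|_{C^1}\to0.
\]
\item[{\rm(ii)}] $|\Lambda_1(\Om_V)-\Lambda_1(\Om)|\le Cd$ whenever $\|V\|_{C^1}$ is small enough.
\item[{\rm(iii)}] Condition \eqref{H} holds.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:plane}
If $n=2$, then \eqref{H} does not depend on $m$, and $\mu$ may be replaced in it by $\omega^{x_0}$ for any $x_0\in\Om$. If $\Om$ is the image of the unit disc under a conformal map $F$, then \eqref{H} holds if and only if $1/F'$ belongs to the Hardy class $\mathbf H^1$.
\end{corollary}

\noindent
So a Lipschitz estimate for the first eigenvalue already implies the Hadamard formula, and in the plane it implies the formula for all eigenvalues. For $m>1$ we prove only the sufficiency of \eqref{H}.

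Several ingredients have earlier sources. Condition \eqref{H} says that the solution of $-\Delta w=f$, $w\in H^1_0(\Om)$, lies in the Besov space $B^{3/2}_{2,\infty}(\R^n)$. This is the regularity obtained by Savar\'e~\cite{Sa} on Lipschitz domains. Sums of squares of harmonic measures, comparable to $N(r)$, occur for the Robin problem in David et al.~\cite{DD}. Summation of second variations over the coordinate directions underlies Earnshaw's theorem in electrostatics, and a similar device is used by Levine and Weinberger~\cite{LW}. Our way of excluding concentration is adapted from the theory of harmonic gradients of Stein and Weiss~\cite{SW}. Rectifiability of $\Gamma$ rests on the theorem of Azzam et al.~\cite{AH}.

\bigskip

The plan is as follows. Section~\ref{s:prel} collects notation and elementary facts. In Sections~\ref{s:est} and~\ref{s:upper} we construct approximate eigenfunctions without using any geometry of the boundary, and prove Theorem~\ref{t:upper}. Sections~\ref{s:two} and~\ref{s:lower} contain the lower bound for the second variation. The boundary integral is derived in Section~\ref{s:bdry}, and the characterization is completed in Section~\ref{s:end}. The last section gives examples on both sides of \eqref{H}.

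\section{Preliminary Results and Definitions}\label{s:prel}

Functions on $\Om$ are extended by zero. The norm of $L^2(\R^n)$ is $\|\cdot\|$, and $\ip{\cdot}{\cdot}$ is the duality between $H^{-1}(\R^n)$ and $H^1(\R^n)$. Constants may depend on $\Om$ and $m$.

Let $G$ be the inverse of $-\Delta$ on $H_0^1(\Om)$. For $g\in L^\infty(\Om)$ put $\mu_g=\int g(y)\,\omega^y dy$. The harmonic function in $\Om$ with boundary values $\zeta\in C_c^\infty(\R^n)$ is $\zeta+G\Delta\zeta$. Hence
\begin{equation}\label{mug}
\Delta Gg=\mu_g-g\quad\mbox{in }\R^n .
\end{equation}
In particular, $\mu_g$ belongs to $H^{-1}(\R^n)$ and vanishes on $H^1_0(\Om)$. The function $f$ is bounded, locally Lipschitz in $\Om$, and belongs to $H_0^1(\Om)$. We put $w=Gf$. If $\vp\in X_m$ and $\|\vp\|=1$, then $|\vp|\le f$, and so
\begin{equation}\label{dom}
|\vp|\le\lambda w,\qquad \mu':=(\Delta+\lambda)\vp=\lambda\mu_\vp,\qquad|\mu'|\le\lambda\mu .
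\end{equation}

By Plancherel's theorem,
\begin{equation}\label{Ef}
E(r)=(2\pi)^{-n}\int\frac{|\hat\mu(\xi)|^2}{|\xi|^2+r^{-2}}\,d\xi .
\end{equation}
Thus $E$ is continuous and increasing, $E(0+)=0$, and $E(r)\ge E(1)r^2$ for $r\le1$. Since $Y_r(x)=r^{2-n}Y_1(x/r)$ is positive, radial and decreasing,
\[
c\,r^{2-n}N(r)\le E(r)=\int_0^\infty N(s)\,|Y_r'(s)|\,ds .
\]
As $\int_0^\infty s^{n-1}|Y_r'(s)|\,ds=Cr$, condition \eqref{H} is equivalent to $E(r)=O(r)$. Dividing $\R^n$ into cubes $Q$ of diameter $r/2$, we also find
\begin{equation}\label{tail}
\iint e^{-|x-y|/2r}d\mu(x)\,d\mu(y)\le C\sum_Q\mu(Q)^2\le CN(r).
\end{equation}

Let $\rho(x)=c_n\exp(-\sqrt{1+x\cdot x})$ have integral one. For a function or measure $v$ we write $v_r=v*r^{-n}\rho(\cdot/r)$. The kernel $\rho$ is holomorphic for $|\operatorname{Im}z|<1$, and $|\rho(x+z)|\le C\rho(x)$ for real $x$ and complex $|z|\le3/4$. By Cauchy's estimate,
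\begin{equation}\label{ker}
|v_r(x+z)|+r|\nabla v_r(x+z)|\le C\,|v|_r(x)\qquad\mbox{for }z\in\mathbf C^n,\ |z|\le r/2 .
\end{equation}

Let $W$ be a real Lipschitz field with
\begin{equation}\label{W}
|W|\le r\le1,\qquad|DW|\le1 .
\end{equation}
For complex $t$ with $|t|\le\frac12$, put $\Phi_t=I+tW$ and $j_t=\det D\Phi_t$. On the complex space $H^1(\R^n)$ we define the symmetric bilinear forms
\[
a_t(u,v)=\int j_t\,(D\Phi_t^{-T}\nabla u)\cdot(D\Phi_t^{-T}\nabla v)\,dx,\qquad b_t(u,v)=\int j_t\,uv\,dx,
\]
and $q_t=a_t-\lambda b_t$. They are holomorphic in $t$ and differ from their values at $t=0$ by $O(|t|)$, uniformly in $W$. For real $t$ we have $q_t(u\circ\Phi_t,v\circ\Phi_t)=q_0(u,v)$, and the eigenvalues of $\Om_{tW}$ are those of $a_t$ relative to $b_t$ on $H^1_0(\Om)$. The derivative of $q_t$ at $t=0$, restricted to $X_m$, is $h_W$.

\section{Estimates for the functions $w_r$ and $\vp_r\circ\Phi_t$}\label{s:est}

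In Sections~\ref{s:est}--\ref{s:lower} we write $E=E(r)$, where $r\le1$. Constants do not depend on $r$, $W$ or $t$.

\begin{lemma}\label{l:smooth}
If $|g|\le f$ and $v=Gg$, then
\begin{equation}\label{sm1}
r^{-2}\|v-v_r\|^2+\|\nabla(v-v_r)\|^2\le CE .
\end{equation}
Moreover,
\begin{equation}\label{sm2}
r^2\|\mu_r\|^2+\int w_r\,d\mu\le CE .
\end{equation}
\end{lemma}

\begin{proof}
Since $Y_r>0$ and $|\mu_g|\le\mu$, the integral \eqref{Ef} with $\mu_g$ in place of $\mu$ is at most $E$. By \eqref{mug},
\[
\int\frac{|\xi|^4|\hat v|^2}{|\xi|^2+r^{-2}}\,d\xi\le C(E+r^2)\le CE .
\]
The kernel $\rho$ is an even Schwartz function, so $|1-\hat\rho(r\xi)|\le C|\xi|^2/(|\xi|^2+r^{-2})$ and $r^2|\hat\rho(r\xi)|^2\le C/(|\xi|^2+r^{-2})$. This gives \eqref{sm1} and the bound for $\mu_r$. Finally, $\int w_r\,d\mu=\ip{\mu}{w_r-w}$, and we apply \eqref{Ef}, \eqref{sm1} and the Cauchy--Schwarz inequality.
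\end{proof}

The next lemma replaces the usual cut-off in a boundary layer.

\begin{lemma}\label{l:trunc}
Let $g\in H^1(\R^n)$ satisfy $|g|+r|\nabla g|\le Kw_r$. Then there is $g^0\in H_0^1(\Om)$ with $|g^0|\le|g|$ and $\|g-g^0\|_{H^1}\le CKE^{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $g$ is real. Put $g^0=\max(-2Kw,\min(g,2Kw))$. It belongs to $H_0^1(\Om)$ because $|g^0|\le2Kw$. Where $g\ne g^0$ we have $w_r>2w$, that is, $w_r<2(w_r-w)$. Since $|\nabla w_r|\le Cw_r/r$, on that set
\[
|g-g^0|+|\nabla(g-g^0)|\le CK\big(r^{-1}|w-w_r|+|\nabla(w-w_r)|\big).
\]
Now use \eqref{sm1}.
\end{proof}

\begin{lemma}\label{l:quasi}
Let $\vp\in X_m$, $\|\vp\|=1$, and put $g_t=\vp_r\circ\Phi_t-\vp_r$ for $|t|\le\frac12$. Then
\begin{gather}
|g_t|+r|\nabla g_t|\le C|t|\,w_r,\label{q1}\\
|q_t(\vp+g_t,v)+\ip{\mu'}{v}|\le CE^{1/2}\|v\|_{H^1}\quad\mbox{for all }v\in H^1(\R^n),\label{q2}\\
|q_t(\vp+g_t,\vp+g_t)|\le CE .\label{q3}
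\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{q1} follows from \eqref{dom}, \eqref{ker} and the Schwarz lemma in $t$. Put $z=\vp-\vp_r$, so that $\vp+g_t=\vp_r\circ\Phi_t+z$. For real $t$ and $v\in C_c^\infty(\R^n)$, a change of variables gives $q_t(\vp_r\circ\Phi_t,v)=-\int\mu'_r\,(v\circ\Phi_t^{-1})\,dx$. Therefore
\begin{align}
q_t(\vp_r\circ\Phi_t,v)&=-\int j_t\,(\mu'_r\circ\Phi_t)\,v\,dx,\label{id1}\\
\frac{d}{dt}\,q_t(\vp_r\circ\Phi_t,v)&=\int j_t\,(\mu'_r\circ\Phi_t)\,\nabla v\cdot D\Phi_t^{-1}W\,dx .\label{id2}
\end{align}
These identities extend to complex $t$ by analyticity and to $v\in H^1(\R^n)$ by density. By \eqref{ker}, $|\mu'_r\circ\Phi_t|\le C\mu_r$. Hence \eqref{id2} is bounded by $Cr\|\mu_r\|\,\|\nabla v\|\le CE^{1/2}\|\nabla v\|$. Since $q_0(\vp,v)=-\ip{\mu'}{v}$, the quantity in \eqref{q2} equals
\[
q_t(\vp_r\circ\Phi_t,v)-q_0(\vp_r,v)+(q_t-q_0)(z,v),
\]
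and \eqref{q2} follows from \eqref{sm1}.

The expression $q_t(\vp_r\circ\Phi_t,\vp_r\circ\Phi_t)$ is constant for real $t$, hence for complex $t$. So
\[
q_t(\vp+g_t,\vp+g_t)=q_0(\vp_r,\vp_r)-2\int j_t\,(\mu'_r\circ\Phi_t)\,z\,dx+q_t(z,z).
\]
The last two terms are $O(E)$ by Lemma~\ref{l:smooth}. The left-hand side vanishes at $t=0$, so the first term is $O(E)$ as well.
\end{proof}

\section{Proof of Theorem~\ref{t:upper}}\label{s:upper}

Let $A_t,B_t\colon H_0^1(\Om)\to H^{-1}(\Om)$ be the operators of the forms $a_t,b_t$. Take a circle $\gamma$ centered at $\lambda$ that separates $\lambda$ from the other eigenvalues of $\Om$. There is $t_0>0$, independent of $W$ and $r$, such that $A_t-zB_t$ has a uniformly bounded inverse for $z\in\gamma$ and $|t|\le t_0$. The Riesz projector
\[
P_t=-\frac1{2\pi i}\oint_\gamma(A_t-zB_t)^{-1}B_t\,dz
\]
has rank $J_m$, is holomorphic in $t$ and bounded from $L^2(\Om)$ to $H^1_0(\Om)$, and is symmetric for $a_t$ and $b_t$; see~\cite[Chapter~VII]{Ka}. For $u\in H_0^1(\Om)$,
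\[
(I-P_t)u=\frac1{2\pi i}\oint_\gamma(A_t-zB_t)^{-1}(A_t-\lambda B_t)u\,\frac{dz}{z-\lambda},
\]
and consequently
\begin{equation}\label{res}
\|(I-P_t)u\|_{H^1}\le C\|q_t(u,\cdot)\|_{H^{-1}(\Om)} .
\end{equation}
Introduce the holomorphic matrices
\[
\mathcal Q(t)=\big(q_t(P_t\vp_i,P_t\vp_j)\big),\qquad\mathcal B(t)=\big(b_t(P_t\vp_i,P_t\vp_j)\big).
\]
Then $\mathcal B(t)=I+O(|t|)$, $\mathcal Q(0)=0$, and $\mathcal Q'(0)$ is the matrix of $h_W$. We claim that, after decreasing $t_0$,
\begin{equation}\label{QE}
|\mathcal Q(t)|\le CE\quad\mbox{for all complex }|t|\le t_0 .
\end{equation}

Let $g_i$ and $\mu'_i$ correspond to $\vp_i$ as in Lemma~\ref{l:quasi}, and let $g_i^0$ be given by Lemma~\ref{l:trunc}. Put $u_i=\vp_i+g_i^0\in H_0^1(\Om)$ and $e_i=g_i-g_i^0$, so that $\|e_i\|_{H^1}\le CE^{1/2}$. By \eqref{q2} and \eqref{res},
\begin{equation}\label{close}
\|(I-P_t)u_i\|_{H^1}\le CE^{1/2}.
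\end{equation}
By \eqref{q1} and \eqref{sm2}, $\ip{\mu'_i}{e_j}=\int g_j\,d\mu_i'=O(E)$. Hence \eqref{q2} gives $q_t(\vp_i+g_i,e_j)=O(E)$. Together with the polarized form of \eqref{q3}, this shows that $q_t(u_i,u_j)=O(E)$. By \eqref{close},
\[
q_t(P_tu_i,P_tu_j)=q_t(u_i,u_j)-q_t\big((I-P_t)u_i,(I-P_t)u_j\big)=O(E).
\]
Since $\|g_i^0\|\le\|g_i\|\le C|t|$, the bases $(P_tu_i)$ and $(P_t\vp_i)$ of the range of $P_t$ are related by a matrix $I+O(|t|)$. This proves \eqref{QE}.

By Cauchy's estimates, $|\mathcal Q'(0)|\le CE$ and $\mathcal Q(t)=t\mathcal Q'(0)+O(|t|^2E)$ for $|t|\le t_0/2$. For real $t$, the numbers $\Lambda_{m,k}(\Om_{tW})-\lambda$ are the eigenvalues of the symmetric matrix
\[
\mathcal B^{-1/2}\mathcal Q\,\mathcal B^{-1/2}=t\mathcal Q'(0)+O(t^2E).
\]
Taking $W=V/\eps$, $r=d/\eps$ and $t=\eps$, we obtain the theorem from the min-max principle.\qed

\medskip

Two consequences will be needed. First, for $m=1$ the function $\mathcal Q/\mathcal B$ is holomorphic and $O(E)$, so
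\begin{equation}\label{series}
\Lambda_1(\Om_{tW})=\lambda+\sum_{k\ge1}\delta_k(W)\,t^k,\qquad|\delta_k(W)|\le C\,t_0^{-k}E(r).
\end{equation}
Second, there is a field satisfying \eqref{W} that equals $c\,r\,x$ on $\Om$, and for this field $h_W(\vp,\vp)=-2c\lambda r\|\vp\|^2$. Therefore
\begin{equation}\label{Elow}
E(r)\ge cr\quad\mbox{for }r\le1 .
\end{equation}

\section{Two lemmas on the second variation}\label{s:two}

Here and in the next section $m=1$, and $u>0$ is the normalized eigenfunction. Thus $f=u$, $w=u/\lambda$, and $\tau:=\Delta u=\lambda\mu-\lambda u\,dx$. We call a real function $\zeta\in C_c^\infty(\R^n)$ admissible if $|\zeta|\le r$ and $|\nabla\zeta|\le1$. For vector fields we write $\nabla\wedge Z=(\partial_kZ_l-\partial_lZ_k)_{k<l}$ and $a\wedge b=(a_kb_l-a_lb_k)_{k<l}$. If $\nabla Z,\nabla Z'\in L^2(\R^n)$, the Fourier transform gives
\begin{equation}\label{gaff}
\int\big(\dv Z\dv Z'+(\nabla\wedge Z)\cdot(\nabla\wedge Z')\big)dx=\int\nabla Z:\nabla Z'\,dx .
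\end{equation}
We define
\[
\mathcal D(\zeta)=\inf_{\Psi\in H_0^1(\Om)^n}\Big(\|\dv\Psi-\nabla\zeta\cdot\nabla u\|^2+\|\nabla\wedge\Psi-\nabla\zeta\wedge\nabla u\|^2\Big).
\]

\begin{lemma}\label{l:earn}
Let $e_1,\dots,e_n$ be the coordinate vectors. Uniformly over admissible $\zeta$,
\[
\sum_{i=1}^n\delta_2(\zeta e_i)\ge\tfrac12\mathcal D(\zeta)-o(E)\quad\mbox{as }r\to0 .
\]
\end{lemma}

\begin{proof}
Let $W=\zeta e_i$, and expand $q_t=q_0+tq^{(1)}+t^2q^{(2)}+\cdots$. Direct computation gives
\begin{align*}
q^{(1)}(u,v)&=\int\big(\partial_i\zeta\,\nabla u\cdot\nabla v-\partial_iu\,\nabla\zeta\cdot\nabla v-\partial_iv\,\nabla\zeta\cdot\nabla u-\lambda\,\partial_i\zeta\,uv\big)dx,\\
q^{(2)}(u,u)&=\int(\partial_iu)^2|\nabla\zeta|^2dx .
\end{align*}
Write the perturbed eigenfunction as $u+t\psi_i+O(t^2)$, with $\int u\psi_i\,dx=0$. Comparing powers of $t$ in the eigenvalue equation, we get
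\begin{gather}
q_0(\psi_i,v)+q^{(1)}(u,v)=\delta_1\int uv\,dx\quad\mbox{for all }v\in H_0^1(\Om),\label{psi}\\
\delta_2=q^{(2)}(u,u)+2q^{(1)}(u,\psi_i)+q_0(\psi_i,\psi_i)-\delta_1\int\partial_i\zeta\,u^2dx .\notag
\end{gather}
The last term is $O(rE)$, by \eqref{series} and an integration by parts. Put $\Psi=(\psi_1,\dots,\psi_n)$ and
\[
\alpha=\dv\Psi-\nabla\zeta\cdot\nabla u,\qquad\beta=\nabla\wedge\Psi-\nabla\zeta\wedge\nabla u .
\]
We sum over $i$, using \eqref{gaff} and $|a|^2|b|^2=(a\cdot b)^2+|a\wedge b|^2$. The result is
\[
\sum_i\delta_2(\zeta e_i)=\|\alpha\|^2+\|\beta\|^2-\lambda\|\Psi\|^2-2\lambda\int u\,\nabla\zeta\cdot\Psi\,dx+O(rE).
\]
Next,
\[
\int u\,\nabla\zeta\cdot\Psi\,dx=-\int\zeta\,(\nabla u\cdot\Psi+u\alpha+u\,\nabla\zeta\cdot\nabla u)\,dx=O\big(r\|\Psi\|+r\|\alpha\|+r^2\big),
\]
because $2\int\zeta u\,\nabla\zeta\cdot\nabla u\,dx=\int\zeta^2(\lambda u^2-|\nabla u|^2)\,dx$. Since $r^2=o(E)$ by \eqref{Elow}, it remains to prove that $\|\psi_i\|^2=o(E)$.

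Put $g=W\cdot\nabla u_r$. Then $\|g\|\le Cr$ and $|g|+r|\nabla g|\le Cw_r$. Cauchy's estimate applied to \eqref{q2} gives
\[
|q^{(1)}(u,v)+q_0(g,v)|\le CE^{1/2}\|v\|_{H^1}\quad\mbox{for }v\in H_0^1(\Om).
\]
Let $g^0$ be as in Lemma~\ref{l:trunc}, and put $y=E^{-1/2}(\psi_i-g^0)\in H_0^1(\Om)$. By \eqref{psi}, $q_0(y,\cdot)$ is bounded in $H^{-1}(\Om)$. Also $\int uy\,dx=O(rE^{-1/2})=o(1)$. Since $\lambda$ is simple, $y$ is bounded in $H_0^1(\Om)$.

For fixed $v\in C_c^\infty(\Om)$, integration by parts gives $q^{(1)}(u,v)=O(r)$ and $q_0(g^0,v)=O(r)$. Hence $q_0(y,v)=O(rE^{-1/2}+E^{1/2})=o(1)$. Every weak limit of $y$, along any sequence of admissible $\zeta$ with $r\to0$, is therefore an eigenfunction orthogonal to $u$, and so vanishes. By Rellich's theorem $\|y\|\to0$. As $\|g^0\|\le Cr$, this completes the proof.
\end{proof}

To bound $\mathcal D$ from below we pair with a commutator of Calder\'on type. Let $K(x)=x/(|S^{n-1}|\,|x|^n)$. For $\zeta\in C_c^\infty(\R^n)$ and a bounded Borel vector field $s$, put
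\[
T(\zeta,s)=\iint\big(\zeta(x)-\zeta(y)\big)\,K(x-y)\cdot s(x)\,d\mu(x)\,d\tau(y).
\]
The kernel is $O(|x-y|^{2-n})$ and $E(1)<\infty$, so the integral converges absolutely. Divide $\R^n$ into cubes $Q$ of side $r$, and let $Q^*$ be the concentric ball of radius $3nr$. Let $\mathcal D_*$ be the supremum of $\mathcal D(\zeta)$ over admissible $\zeta$.

\begin{lemma}\label{l:dual}
Let $\zeta_Q\in C_c^\infty(Q^*)$ and $s_Q$ be supported in $Q^*$, with $|\nabla\zeta_Q|+|s_Q|\le C$. If $n=2$, assume that $\int s_Q\,d\mu=0$. Then
\[
\Big|\sum_QT(\zeta_Q,s_Q)\Big|\le C\,\mathcal D_*^{1/2}E^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathbf v$ be the Newtonian or logarithmic potential with $\Delta\mathbf v=s\mu$, where $\int s\,d\mu=0$ if $n=2$. Then $\nabla\mathbf v\in L^2(\R^n)$. We first show that
\begin{equation}\label{Tid}
\int\Big((\nabla\zeta\cdot\nabla u)\dv\mathbf v+(\nabla\zeta\wedge\nabla u)\cdot(\nabla\wedge\mathbf v)\Big)dx=-T(\zeta,s).
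\end{equation}
Replace $u$ by a compactly supported radial mollification, and put $Z=\zeta\nabla u$. Then $\nabla\zeta\cdot\nabla u=\dv Z-\zeta\tau$ and $\nabla\zeta\wedge\nabla u=\nabla\wedge Z$. By \eqref{gaff}, the left-hand side of \eqref{Tid} equals
\[
-\int\zeta\,\nabla u\cdot s\,d\mu-\int\zeta\dv\mathbf v\,d\tau .
\]
Inserting $\nabla u=K*\tau$ and $\dv\mathbf v(y)=\int K(y-x)\cdot s(x)\,d\mu(x)$ gives \eqref{Tid}. The mollification is removed by dominated convergence, since radial averages of $|x|^{2-n}$ do not exceed $|x|^{2-n}$ and $\mu$ has no atoms.

The field $\mathbf v$ is harmonic in $\Om$, so the expression \eqref{gaff} vanishes for $Z=\Psi\in H_0^1(\Om)^n$ and $Z'=\mathbf v$. Subtracting it from \eqref{Tid}, we obtain
\begin{equation}\label{TD}
|T(\zeta,s)|\le\mathcal D(\zeta)^{1/2}\|\nabla\mathbf v\| .
\end{equation}

Only the finitely many cubes with $\mu(Q^*)>0$ matter. Choose independent random signs, one for each of them, and put $\zeta=\sum\pm\zeta_Q$ and $s=\sum\pm s_Q$ with the same signs. A fixed multiple of $\zeta$ is admissible. The expectation of $T(\zeta,s)$ is $\sum T(\zeta_Q,s_Q)$, and that of $\|\nabla\mathbf v\|^2$ is the sum of the energies of the measures $s_Q\mu$. On $Q^*\times Q^*$ the Newtonian kernel is at most $CY_r$. If $n=2$, the charges vanish, so we may use the kernel $\log(12r/|x-y|)$, which there lies between $0$ and $CY_r$. In both cases the sum of the energies is at most $CE$, and the lemma follows from \eqref{TD}.
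\end{proof}

\section{Proof of Theorem~\ref{t:lower}}\label{s:lower}

We show that
\begin{equation}\label{DE}
\mathcal D_*\ge cE\quad\mbox{for small }r .
\end{equation}
For every cube with $\mu(Q)>0$, take $\chi=\chi_Q\in C_c^\infty(Q^*)$ with $0\le\chi\le1$, $|\nabla\chi|\le C/r$, and $\chi=1$ on the $r$-neighborhood of $Q$. Let $x_Q$ be the center of mass of $\chi\mu$, and put $z=(x-x_Q)/r$.

\medskip\noindent{\bf The case $n\ge3$.}
By the definition of $T$,
\[
\sum_{l=1}^nT(r\chi z_l,\chi e_l)-T(r\chi,\chi z)=\frac1{|S^{n-1}|}\iint\frac{\chi(x)\chi(y)}{|x-y|^{n-2}}\,d\mu(x)\,d\tau(y).
\]
We sum over $Q$. The part $-\lambda u\,dy$ of $\tau$ contributes $O(r^2)$. The part $\lambda\mu$ contributes at least $cI$, where
\[
I=\iint_{|x-y|<r}|x-y|^{2-n}d\mu(x)\,d\mu(y).
\]
Since $Y_r(x)\le C|x|^{2-n}e^{-|x|/2r}$, inequality \eqref{tail} gives $E\le CI$. Thus $cE-Cr^2\le C\mathcal D_*^{1/2}E^{1/2}$ by Lemma~\ref{l:dual}, and \eqref{DE} follows from \eqref{Elow}.

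\medskip\noindent{\bf The case $n=2$.}
Identify $\R^2$ with $\mathbf C$. For complex functions $\zeta$ and $s$, put
\[
\mathcal T(\zeta,s)=\iint\frac{\zeta(x)-\zeta(y)}{x-y}\,s(x)\,d\mu(x)\,d\tau(y).
\]
For real $\zeta$ we have $\operatorname{Re}\mathcal T(\zeta,s)=2\pi T(\zeta,s)$. By complex linearity, Lemma~\ref{l:dual} holds for $\mathcal T$. Clearly
\[
\mathcal T(z\zeta,s)-\mathcal T(\zeta,zs)=r^{-1}\int s\,d\mu\int\zeta\,d\tau .
\]
Let $\varsigma=\int\chi|z|^2d\mu\big/\int\chi\,d\mu$. We use this identity for $(\zeta,s)=(r\chi,\varsigma\chi)$ and for $(r\chi z,\chi\bar z)$, and add:
\[
\mathcal T(r\chi z^2,\chi\bar z)+\mathcal T\big(r\chi z,\chi(\varsigma-|z|^2)\big)-\mathcal T(r\chi,\varsigma\chi z)=\varsigma\int\chi\,d\mu\int\chi\,d\tau .
\]
All three second arguments have zero integral with respect to $\mu$, and
\[
\varsigma\Big(\int\chi\,d\mu\Big)^2=\frac1{2r^2}\iint\chi(x)\chi(y)|x-y|^2d\mu(x)\,d\mu(y).
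\]
Summing over $Q$ and applying Lemma~\ref{l:dual}, we get, for every $\vartheta\in(0,1)$,
\begin{equation}\label{plane}
\tfrac12\lambda\vartheta^2\big(N(r)-N(\vartheta r)\big)-Cr^2\le C\mathcal D_*^{1/2}E^{1/2}.
\end{equation}
In the plane, $0\le Y_r(x)-Y_{\theta r}(x)\le C_\theta e^{-|x|/2r}$. Hence \eqref{tail} and the hypothesis $E(\theta r)\le\frac12E$ give $E\le C_\theta N(r)$. On the other hand, $Y_1(\vartheta)N(\vartheta r)\le E$, and $Y_1(\vartheta)\to\infty$ as $\vartheta\to0$. So $N(\vartheta r)\le\frac12N(r)$ for some $\vartheta$ depending on $\theta$ but not on $r$. Now \eqref{plane} and \eqref{Elow} imply \eqref{DE}.

\medskip

By \eqref{DE} and Lemma~\ref{l:earn}, for small $r$ there are an admissible $\zeta$ and an index $i$ with $\delta_2(\zeta e_i)\ge cE$. Take $V=\pm\eps\zeta e_i$, with the sign that makes $\kappa_1\ge0$. By \eqref{series}, the left-hand side of \eqref{lower} is at least $c\eps^2E-C\eps^3E$. This proves the theorem.\qed

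\section{The boundary integral. Proof of Theorem~\ref{t:boundary}}\label{s:bdry}

We return to general $m$ and assume \eqref{H}. Then $E(r)\le Cr$, and \eqref{asym} follows from Theorem~\ref{t:upper}. It remains to construct $\Gamma$ and prove \eqref{bdry}.

Let $g\in H_0^1(\Om)$ be locally Lipschitz in $\Om$, with $0\le g\le Cf$ and $g\not\equiv0$. Put $v=Gg$ and $\m=\mu_g$. Then $v\in W^{3,p}_{\rm loc}(\Om)$ for all $p<\infty$. By \eqref{sm2},
\begin{equation}\label{vr}
\int v_r\,d\m\le Cr\quad\mbox{for }r\le1 .
\end{equation}
Testing \eqref{mug} with $v$ times a smooth function gives
\begin{equation}\label{v2}
\tfrac12\Delta v^2=|\nabla v|^2-gv\quad\mbox{in }\R^n .
\end{equation}
For $V\in C_c^\infty(\R^n;\R^n)$ we consider
\[
h(V)=\int\big(|\nabla v|^2\dv V-2\nabla v\cdot DV\,\nabla v+2g\,V\cdot\nabla v\big)dx .
\]

Exhaust $\Om$ by smooth domains $\Om_j\Subset\Om$, and let $v_j\in H_0^1(\Om_j)$ solve $-\Delta v_j=g$. Then $0\le v_j\uparrow v$ and $v_j\to v$ in $H^1$. The measures $\m_j=|\nabla v_j|\,dS$ on $\partial\Om_j$ converge weakly to $\m$. For $\Theta\in W^{2,p}_{\rm loc}(\Om)$, $p>n$, Green's formula reads
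\begin{equation}\label{green}
\int\Theta\,d\m_j=\int v_j\,\Delta\Theta\,dx+\int_{\Om_j}g\,\Theta\,dx .
\end{equation}
Take $\Theta=V\cdot\nabla v$, and integrate by parts in the term containing $D^2v$. As $j\to\infty$, the right-hand side tends to
\[
\int\big(-v\,\Delta V\cdot\nabla v-2\nabla v\cdot DV\,\nabla v-v\,V\cdot\nabla g+g\,V\cdot\nabla v\big)dx .
\]
By \eqref{v2} this equals $h(V)$. Thus
\begin{equation}\label{hlim}
h(V)=\lim_{j\to\infty}\int V\cdot\nabla v\,d\m_j .
\end{equation}

\begin{lemma}\label{l:area}
We have $\sup_j\int|\nabla v|\,d\m_j<\infty$, and the measure
\[
A=v\Big(\frac{|D^2v|^2}{\sqrt{1+|\nabla v|^2}}+|\nabla g|\Big)dx
\]
on $\Om$ is finite.
\end{lemma}

\begin{proof}
For $\xi\in\R^n$, put $z=(v-v(\cdot+\xi))^+$. Since $0\le z\le v$, we have $z\in H_0^1(\Om)$. By \eqref{mug} and Kato's inequality, $-\Delta z\le\varrho$ in $\R^n$, where $\varrho=\m(\cdot+\xi)+|g-g(\cdot+\xi)|\ge0$. Since $\m_j\le\Delta v_j+g$ and $\ip{\Delta v+g}{z}=0$, for small $\xi$ we obtain
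\begin{align*}
\int z\,d\m_j&\le\ip{\Delta(v_j-v)}{z}=\ip{-\Delta z}{v-v_j}\\
&\le\ip{\varrho}{v}\le\ip{\m}{v(\cdot-\xi)}+C|\xi| .
\end{align*}
Average over $|\xi|<r$ and divide by $r$. By \eqref{vr}, the right-hand side stays bounded, independently of $j$. As $r\to0$, the left-hand side tends to a positive dimensional constant times $\int|\nabla v|\,d\m_j$. This proves the first assertion.

If $H$ is a symmetric matrix and $|p|\le1$, then $|H|^2-|Hp|^2$ is at least the sum of the squares of all the eigenvalues except one of largest modulus. It is therefore at least $c|H|^2-(\operatorname{tr}H)^2$. For $\Theta=\sqrt{1+|\nabla v|^2}$ and $p=\nabla v/\Theta$, this gives
\[
\Delta\Theta=\frac{|D^2v|^2-|D^2v\,p|^2}{\Theta}-p\cdot\nabla g\ge c\,\frac{|D^2v|^2}{\Theta}-g^2-|\nabla g| .
\]
Insert this into \eqref{green} and let $j\to\infty$.
\end{proof}

Fix a smooth function $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $M\ge1$, put $\chi_M=\chi(|\nabla v|/M)$ and $\Theta_M=(1-\chi_M)|\nabla v|$. The chain rule gives, on $\Om$,
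\begin{equation}\label{chain}
v\big(|\nabla\chi_M|^2+|\Delta\chi_M|+|\Delta\Theta_M|\big)\,dx\le C\,\mathbf 1_{\{|\nabla v|\ge M\}}\,A .
\end{equation}

\begin{lemma}\label{l:ac}
There is a field $\mathbf p\in L^1(\m)$ such that $h(V)=\int V\cdot\mathbf p\,d\m$.
\end{lemma}

\begin{proof}
By \eqref{green}, \eqref{chain} and Lemma~\ref{l:area}, $\eta_M:=\sup_j\int\Theta_M\,d\m_j$ tends to zero as $M\to\infty$. Since $|\nabla v|\le2M+\Theta_M$, formula \eqref{hlim} gives
\[
|h(V)|\le2M\int|V|\,d\m+\eta_M\sup|V| .
\]
So $h$ is a finite measure, absolutely continuous with respect to $\m$.
\end{proof}

\begin{lemma}\label{l:dens}
The upper density $\theta^*(x)=\limsup_{r\to0}r^{1-n}\m(B(x,r))$ is finite for $\m$-almost every $x$. At almost every $x$, also $v(y)\le C_x|y-x|$ for almost every $y$. Finally, $\mathbf p=0$ at $\m$-almost every point where $\theta^*=0$.
\end{lemma}

\begin{proof}
Write $B_r=B(x,r)$. Let $U(r)=U(x,r)$ be the mean over $\partial B_r$ of the subharmonic function $v+\frac1{2n}\|g\|_\infty|\cdot-x|^2$. It is increasing, and $cr^2\le U(r)\le C(v_r(x)+r^2)$. By \eqref{vr}, $\sum_k2^{k/2}U(x,2^{-k})$ is $\m$-integrable. So for almost every $x$,
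\begin{equation}\label{half}
U(r)\le C_x\,r^{1/2}\quad\mbox{for }r\le1 .
\end{equation}
The formula for the derivative of a spherical mean now gives
\begin{equation}\label{U1}
U(r)\le C\int_0^r\frac{\m(B_s)}{s^{n-1}}\,ds+Cr^2,\qquad\m(B_{2r})\le Cr^{n-2}U(8r).
\end{equation}
By subharmonicity and \eqref{v2},
\begin{equation}\label{U2}
\sup_{B_{4r}}v\le CU(8r),\qquad\int_{B_{2r}}|\nabla v|^2dy\le Cr^{n-2}U(8r)^2 .
\end{equation}
Below, $\zeta$ is a radial decreasing cut-off, equal to $1$ on $B_r$ and supported in $B_{2r}$, with $|\nabla\zeta|\le C/r$.

For each integer $M$, a subsequence of $\chi_M\m_j$ converges weakly to $k_M\m$, where $0\le k_M\le1$. By Lemma~\ref{l:area}, $\int(1-k_M)\,d\m\le C/M$. Hence almost every $x$ is, for some $M$, a Lebesgue point of $k_M$ with $k_M(x)>\frac12$. The measure $A$ is carried by $\Om$, and $\m$ by $\partial\Om$. So we may also assume that $A(B_r)=o(\m(B_r))$. Apply \eqref{green} to $\zeta\chi_M$, integrate by parts in the term containing $\Delta\zeta$, and pass to the limit:
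\[
\int\zeta k_M\,d\m=\int_\Om\big(-\chi_M\nabla v\cdot\nabla\zeta+v\,\nabla\chi_M\cdot\nabla\zeta+v\zeta\,\Delta\chi_M+g\zeta\chi_M\big)dy .
\]
For small $r$, inequalities \eqref{chain}, \eqref{U1} and \eqref{U2} yield
\begin{align*}
\m(B_r)&\le CMr^{n-1}+C\big(A(B_{2r})\,r^{n-2}U(8r)\big)^{1/2}+CA(B_{2r})\\
&\le CMr^{n-1}+o(1)\,r^{n-2}U(8r).
\end{align*}
By \eqref{U1} there is $r_1\le\frac18$ such that
\[
U(r)\le CMr+\frac1{16}\int_0^rU(8s)\,\frac{ds}s\quad\mbox{for }r\le r_1 .
\]
For $\eta>0$, the number $L_\eta=\sup_{r\le1}U(r)/(r+\eta r^{1/2})$ is finite by \eqref{half}. The last inequality gives $L_\eta\le\max(CM+\frac12L_\eta,\,U(1)/r_1)$. Letting $\eta\to0$, we obtain $U(r)=O(r)$. The first two assertions follow from \eqref{U1} and \eqref{U2}.

Now let $x$ satisfy \eqref{half} and be a Lebesgue point of $\mathbf p$, with $\mathbf p(x)\ne0$ and $\theta^*(x)=0$. By \eqref{U1}, $\ell(r):=\sup_{s\le r}U(s)/s$ tends to zero. Take $V=\zeta\,\mathbf p(x)$ in Lemma~\ref{l:ac}. By \eqref{U2} and $r^2\le CU(r)$, for small $r$,
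\[
\tfrac12|\mathbf p(x)|^2\,\m(B_r)\le h(V)\le C|\mathbf p(x)|\,r^{n-3}U(8r)^2 .
\]
Inserting this into \eqref{U1} gives $\ell(r)\le C_x\,\ell(8r)^2+Cr\le\frac1{16}\ell(8r)+Cr$ for small $r$. Hence $\ell(r)=O(r)$, and so $\m(B_r)=O(r^{n+1})$. For any finite measure on $\R^n$, the points with this property form a null set.
\end{proof}

We now finish the proof. On $\Gamma_0=\{0<\theta^*<\infty\}$ the measure $S$ is $\sigma$-finite, and $\m$ and $S$ are mutually absolutely continuous~\cite[Theorem~6.9]{Ma}. By Harnack's inequality, $\m$ has the same null sets as harmonic measure. We use Theorem~1.1 of~\cite{AH}: \emph{if $\Om\subsetneq\R^n$ is open and connected, and its harmonic measure is absolutely continuous with respect to $S$ on a set $Z\subset\partial\Om$ with $S(Z)<\infty$, then the restriction of harmonic measure to $Z$ is $(n-1)$-rectifiable.} It follows that $\Gamma_0$ agrees, up to a null set, with a countably rectifiable set $\Gamma$. Write $\m|_\Gamma=\theta\,dS$. By Fatou's lemma and \eqref{H},
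\[
\int_\Gamma\theta^2dS=\int_\Gamma\theta\,d\m\le C\liminf_{r\to0}r^{1-n}N(r)<\infty .
\]

At almost every $x\in\Gamma$, the measures $r^{1-n}\m(x+r\,\cdot)$ converge weakly to $\theta(x)\,S|_{\nu^\perp}$. Fix such a point, which is also a Lebesgue point of $\mathbf p$ and satisfies the bound in Lemma~\ref{l:dens}. By \eqref{U2}, the functions $v(x+ry)/r$ are bounded in $H^1_{\rm loc}$. Any limit $v^0$ satisfies $0\le v^0\le C|y|$ and $\Delta v^0=\theta(x)\,S|_{\nu^\perp}$. By Liouville's theorem, $v^0-\frac12\theta(x)|y\cdot\nu|$ is linear. Since $v^0\ge0$, we get
\[
v^0=a_+(y\cdot\nu)^++a_-(y\cdot\nu)^-,\qquad a_\pm\ge0,\qquad a_++a_-=\theta(x).
\]
This function satisfies $\frac12\Delta(v^0)^2=|\nabla v^0|^2$. Comparison with \eqref{v2} shows that the convergence is strong in $H^1_{\rm loc}$. We may therefore pass to the limit in $r^{1-n}h\big(V((\cdot-x)/r)\big)$, using both the definition of $h$ and Lemma~\ref{l:ac}:
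\[
(a_+^2-a_-^2)\int_{\nu^\perp}V\cdot\nu\,dS=\theta(x)\int_{\nu^\perp}V\cdot\mathbf p(x)\,dS .
\]
Thus $\mathbf p(x)=(a_+-a_-)\nu$. This determines $a_\pm$, so the limit $v^0$ is unique. Since $\mathbf p=0$ almost everywhere outside $\Gamma$,
\begin{equation}\label{hv}
h(V)=\int_\Gamma V\cdot\nu\,\big((\partial_\nu^+v)^2-(\partial_\nu^-v)^2\big)dS,\qquad|\partial_\nu^\pm v|=a_\pm\le\theta .
\end{equation}

Let $\vp\in X_m$ with $\|\vp\|=1$. Apply \eqref{hv} to $g=2\lambda f$ and to $g=2\lambda f\pm\lambda\vp$, that is, to $v=2\lambda w$ and $v=2\lambda w\pm\vp$. In all three cases $\lambda\mu\le\m\le3\lambda\mu$, so the set $\Gamma$ is the same. It follows that $\vp$ has one-sided derivatives in $L^2(\Gamma)$. Both sides of \eqref{hv} are quadratic in $g$, so by the parallelogram law the identity also holds for $g=\lambda\vp$, $v=\vp$. In that case $h(V)=h_V(\vp,\vp)$. Polarization gives \eqref{bdry} for smooth $V$, and mollification extends it to Lipschitz $V$.\qed

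\section{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:plane}}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:boundary}, (iii) implies (i), and (i) clearly implies (ii). Assume (ii), and fix a small $\eps>0$. For the field given by Theorem~\ref{t:lower} we get $c\eps^2E(r)\le C\eps r$. Thus
\begin{equation}\label{good}
E(r)\le Cr
\end{equation}
for all small $r$ to which that theorem applies. If $n\ge3$, this is (iii).

Let $n=2$, and let $u$ be the first eigenfunction. Applying (ii) to $tV$ and letting $t\to0$, we get $|h_V(u,u)|\le C\sup|V|$. So the divergence of $(|\nabla u|^2-\lambda u^2)I-2\nabla u\otimes\nabla u$ is a finite measure. Since $\nabla(u^2)\in L^1$, this means that $\bar\partial\,(\partial_1u-i\partial_2u)^2$ is a finite measure. The compactly supported function $(\partial_1u-i\partial_2u)^2$ is then the Cauchy transform of a finite measure, and belongs to $L^p$ for $p<2$. In particular $\nabla u\in L^3(\R^2)$, and $w=u/\lambda\in C^{0,1/3}(\R^2)$. The kernel $r^{-2}Y_r$ has integral one, so by \eqref{mug},
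\[
Y_r*\mu=(r^{-2}Y_r*w-w)+Y_r*f\le Cr^{1/3}.
\]
Hence $E(r)\le Cr^{1/3}$.

Given a small $s$, we can therefore choose $r\in(0,s]$ that maximizes $r^{-1/6}E(r)$ on $(0,s]$. Then $E(r/64)\le\frac12E(r)$, so \eqref{good} holds at $r$. Consequently
\[
\frac{E(s)}s\le\frac{E(r)}{r^{1/6}s^{5/6}}\le\frac{E(r)}r\le C ,
\]
which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:plane}]
Harnack's inequality gives $\mu\ge c\,\omega^{x_0}$. For the converse we use the theorem of Cranston and McConnell~\cite{CM}: \emph{there is an absolute constant $c_0$ such that $G_Dh\le c_0|D|\,h$ for every positive harmonic function $h$ in a bounded open set $D\subset\R^2$.} Here $G_D$ is the Green operator of $D$.

Let $\mathcal G$ be the Green function of $\Om$ with pole $x_0$. Let $D$ be the complement in $\Om$ of a smooth compact neighborhood of $x_0$, so large that $\lambda c_0|D|\le\frac12$. For $\vp\in X_m$, the maximum principle gives $|\vp|\le C\mathcal G+\lambda G_D|\vp|$ in $D$. Iteration gives $|\vp|\le2C\mathcal G$ in $D$, and so $f\le C\mathcal G$ in $\Om$. Applying the theorem in $\Om$ to $h(y)=\omega^y(Z)$, for Borel sets $Z$, we obtain $\mu\le C\omega^{x_0}$. This proves the first assertion.

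For the second, take $m=1$ and $x_0=F(0)$. Let $g\ge0$ be a smooth function of integral one, radial about $x_0$ and supported near it. Then $\mu_g=\omega^{x_0}$, and $v=Gg$ equals $\mathcal G=-\frac1{2\pi}\log|F^{-1}|$ away from $x_0$. If \eqref{H} holds, apply Lemma~\ref{l:area} with $\Om_j=F(\{|z|<s_j\})$, $s_j\uparrow1$. It shows that $\int_0^{2\pi}|F'(s_je^{it})|^{-1}dt$ is bounded, so $1/F'\in\mathbf H^1$.

Conversely, let $1/F'\in\mathbf H^1$, and let $\delta$ be the distance to $\partial\Om$. The radial maximal function of $1/F'$ is integrable~\cite[Theorem~1.9]{Du}. By conformal invariance and Koebe's theorem, for small $s$,
\[
\int_{\{\delta<s\}}|\nabla v|^2dx\le C\,\big|\{z:1-|z|<4s/|F'(z)|\}\big|\le Cs .
\]
Put $Z=(1-\chi(\delta/r))\nabla v$, with $\chi$ as in Section~\ref{s:bdry}. Then $\omega^{x_0}=\dv(\nabla v-Z)+\dv Z+g$. By \eqref{Ef},
\[
E(r)\le C\big(\|\nabla v-Z\|^2+r^2\|\dv Z\|^2+r^2\big)\le C\int_{\{\delta<2r\}}|\nabla v|^2dx+Cr^2\le Cr .\qedhere
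\]
\end{proof}

\section{Examples and Counterexamples}

\noindent{\bf Lipschitz domains.}
Suppose that $S(\partial\Om\cap B(x,r))\le Cr^{n-1}$ for all $x$ and $r$. Then \eqref{H} holds if and only if $\mu=k\,dS$ with $k\in L^2(\partial\Om)$. Sufficiency follows from $2k(x)k(y)\le k(x)^2+k(y)^2$. Necessity follows from Section~\ref{s:bdry} with $g=f$, since the set $\{\theta^*=0\}$ is $\mu$-null when $S(\partial\Om)<\infty$. On a Lipschitz domain, $k=|\partial_\nu w|$ is square integrable; see~\cite{Ke}. Hence \eqref{asym} holds for all eigenvalues of all Lipschitz domains.

\medskip\noindent{\bf A boundary of infinite length.}
Let $\varrho$ be the Cantor measure on the unit circle, and define $F$ by
\[
F'(z)=1+\int\frac{\xi+z}{\xi-z}\,d\varrho(\xi).
\]
Then $|F'(z)|\le C(1-|z|)^{a-1}$ with $a=\log2/\log3$, and $\operatorname{Re}F'\ge1$. So $F$ maps the disc conformally onto a bounded Jordan domain. Since $\varrho$ is singular, $F'\notin\mathbf H^1$, and the boundary has infinite length. But $1/F'$ is bounded, so \eqref{bdry} and \eqref{asym} hold for all eigenvalues.

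\medskip\noindent{\bf Failure for $C^1$-perturbations.}
The cardioid $F(z)=(1+z)^2$ is analytic except at one point, but $1/F'\notin\mathbf H^1$. Both (i) and (ii) of Theorem~\ref{t:main} fail on it. They also fail, in any dimension, whenever $\partial\Om$ is purely unrectifiable. Indeed, \eqref{bdry} would then give $h_V=0$, whereas $h_V(\vp,\vp)=-2\lambda\|\vp\|^2$ for $V(x)=x$.

Convergence of the integral \eqref{had} is not sufficient either. There are rectifiable Jordan domains for which $F'$ is a nonconstant singular inner function~\cite[Chapter~10]{Du}. Their harmonic measure $\omega^{F(0)}$ is a multiple of arc length, so the normal derivatives of all eigenfunctions are bounded. However, $1/F'\notin\mathbf H^1$, since otherwise $|F'|\equiv1$. On these domains the first eigenvalue does not satisfy a Lipschitz estimate.

\medskip\noindent{\bf Sharpness of the remainder.}
Let $m=1$ and assume \eqref{H}. By \eqref{Elow}, $E(r)$ is comparable to $r$, so Theorem~\ref{t:lower} applies to all small $r$, also when $n=2$. The largest remainder in \eqref{asym} is then comparable to $\eps d$. Hence $O(d^{1+\alpha})$ is the exact order for slopes $\eps=d^\alpha$, $0<\alpha<1$, and the formula fails for every fixed positive slope. The phenomenon exhibited in~\cite{KT} on a flat boundary thus occurs on every domain on which the Hadamard formula holds.

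\end{document}
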